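\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main1}{Main Theorem I}
\newtheorem*{main2}{Main Theorem II}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{de*}{Definition}
\newtheorem*{ex*}{Example}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\begin{document}

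\title{Asymptotically optimal Nash theorems in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric differential form of degree $d$ on an $n$-manifold has $s=\binom{n+d-1}{d}$ coefficients, and in general at least $s$ functions are needed to induce it from a constant form. We prove that this count is asymptotically correct for each $d\geq3$, which determines the leading term in Gromov's inducing problem for forms of higher degree. For odd $d$, \emph{every} nonsingular real form in at least $s+C_dn^{d-1}$ variables induces all smooth forms on all $n$-manifolds. For even $d$, every positive form on a closed $n$-manifold is a sum of at most $s+C_dn^{d-1}$ $d$-th powers of differentials of smooth functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold of dimension $n\geq1$. By a \emph{$d$-form} on $M$ we mean a smooth section of the symmetric power $S^dT^*M$, a vector bundle of rank
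\[
s_d(n):=\binom{n+d-1}{d}.
\]
If $h$ is a homogeneous polynomial of degree $d$ on $\RR^q$, then a smooth map $f\colon M\to\RR^q$ \emph{induces} the $d$-form $f^*h\colon v\mapsto h(\dd f(v))$. We ask how large $q$ must be, and what $h$ must look like, for a given $d$-form to be induced. Counting Taylor coefficients shows that in general $q\geq s_d(n)$.

\begin{ex*}
The diagonal form $h=y_1^d+\cdots+y_q^d$ induces the sums of powers $\dd f_1^d+\cdots+\dd f_q^d$. For $d=2$, Nash \cite{N56} proved that every Riemannian metric is such a sum. By work of Gromov \cite{PDR} and G\"unther \cite{Gu}, one can take $q=s_2(n)+O(n)$.
\end{ex*}

From now on $d\geq3$.

\begin{de*}
The form $h$ is \emph{$n$-universal} if it induces every $d$-form on every $n$-manifold. It is \emph{nonsingular} if its gradient has no zero in $\CC^q\setminus\{0\}$.
\end{de*}

\begin{main1}[Theorem~\ref{thm:I}]
Let $d$ be odd. Every nonsingular real form of degree $d$ in at least
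\[
\binom{n+d-1}{d}+3\binom{3n+d-1}{d-1}=s_d(n)+O_d(n^{d-1})
\]
variables is $n$-universal.
\end{main1}

For even $d$, the same holds if $h$ vanishes on a real subspace of dimension $\binom{3n+d-1}{d-1}$.

The inducing problem for $d\geq3$ goes back to Gromov \cite[\S3.1.4]{PDR}; see also his survey \cite{G17}. He extended Nash's theorem to diagonal forms in sufficiently many variables. In odd degree, for instance, one can pair a generic map with its negative and apply the implicit function theorem, which takes about $2s_d(n)$ functions. As far as we know, no bound with a leading constant below $2$ was available for sums of powers, and no bound of the right order was available for an arbitrary nonsingular $h$. Main Theorem~I is also a differential analogue of the theorem of Kazhdan and Ziegler \cite{KZ} that a polynomial of high strength restricts to every polynomial in a given number of variables.

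Our proof uses Gromov's theory of flexible sheaves, in the way he uses it for pseudo-Riemannian metrics \cite[\S3.3]{PDR}. Two further facts make this possible in the optimal range. First, a nonsingular form of odd degree vanishes on a real subspace along which all its polar quadrics have nearly full rank. Second, for $d\geq3$ the $2$-jet of $f$ is not subject to a Gauss equation.

\medskip

In even degree the diagonal form is definite, so it cannot be universal. Here the analogue of a Riemannian metric is the following.

\begin{de*}
Let $d$ be even. A $d$-form $g$ is \emph{positive} if each $g(x)$ lies in the interior of the convex cone spanned by the powers $\ell^d$ with $\ell\in T_x^*M$.
\end{de*}

\begin{main2}[Theorem~\ref{thm:II}]
Let $d\geq4$ be even. Every positive $d$-form on a closed $n$-manifold equals $\dd f_1^d+\cdots+\dd f_q^d$ for smooth functions $f_i$, with $q=s_d(n)+O_d(n^{d-1})$.
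\end{main2}

Unlike a metric, a positive form of degree $d\geq4$ may need $(1-o(1))s_d(n)$ powers already at one point; compare \cite{DK}. The functions that approximate $g$ must therefore also be the ones that make the linearised equation solvable. We achieve this by adding a small periodic oscillation to them.

In both theorems the leading term is optimal. We do not determine the exact minimal $q$.

\subsection*{Structure of the paper}
Section~\ref{sec:def} contains the precise statements, the lower bound and the tools common to both proofs. The two main theorems are proved in \S\ref{sec:I} and \S\ref{sec:II}. Section~\ref{sec:ex} gives some examples and a question.

\section{Definitions and main results}\label{sec:def}

Manifolds, bundles and maps are $C^\infty$ unless stated otherwise. For a vector space or bundle $T$, we view $S^eT^*$ as the space of homogeneous polynomials of degree $e$ in $v\in T$, and $S^eT$ as its dual. We write $V=\RR^q$, and use the letter $h$ also for the symmetric multilinear form with $h(u,\ldots,u)=h(u)$.

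\subsection{Upper and lower bounds}

\begin{thm}[Main Theorem I]\label{thm:I}
Put $R:=s_{d-1}(3n+1)$, and let $h$ be a nonsingular form of degree $d\geq3$ in $q\geq s_d(n)+3R$ variables. If $d$ is even, assume that $h$ vanishes on a real subspace of dimension $R$. Then for every $d$-form $g$ on an $n$-manifold $M$, and all continuous maps $f_0\colon M\to V$ and $\eps\colon M\to\RR_{>0}$, there is an immersion $f\colon M\to V$ with $f^*h=g$ and $|f-f_0|<\eps$.
\end{thm}

\begin{thm}[Main Theorem II]\label{thm:II}
Let $d\geq4$ be even. Every positive $d$-form on a closed $n$-manifold is induced from $y_1^d+\cdots+y_q^d$, where
\[
q=s_d(n)+9s_{d-1}(n)+s_{d-1}(2n)+4s_{d-2}(2n)+4n(2n+1)s_{d-3}(2n)+4n^2+10n.
\]
\end{thm}

The lower bound is classical.

\begin{prop}
If $q<s_d(n)$, then every $n$-manifold carries a $d$-form, positive if $d$ is even, that is not induced from $h$.
\end{prop}
\begin{proof}
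The $k$-jet of $f^*h$ at a point is a polynomial function of the $(k+1)$-jet of $f$. For large $k$ we have $q\binom{n+k+1}{n}<s_d(n)\binom{n+k}{n}$, so the induced $k$-jets form a null set. Every jet is the jet of a global form, and for even $d$ the jets of positive forms make up a nonempty open set.
\end{proof}

\subsection{Regular and free maps}

We regard a linear map $A\colon T\to V$ as a $V$-valued polynomial in $v$. Thus $h(A)\in S^dT^*$, and $h(A^{d-1},u)\in S^{d-1}T^*$ for $u\in V$.

\begin{de}
The map $A$ is \emph{regular} if $u\mapsto h(A^{d-1},u)$ maps $V$ onto $S^{d-1}T^*$. We denote the kernel of this map by $N_A$, and put
\[
H_A(u,u'):=h(A^{d-2},u,u')\in S^{d-2}T^*.
\]
\end{de}

Regular maps are injective. The derivative in the next proof is the symmetric case of the tangent space computation in \cite[\S3.2]{BDDE}.

\begin{lm}\label{lm:subm}
Let $T$ be a vector bundle and let $A_0$ be an everywhere regular section of $T^*\otimes V$. There is a smooth fibre-preserving map $\Theta$, from a neighbourhood of the zero section of $S^dT^*$ to $T^*\otimes V$, with $\Theta(0)=A_0$ and $h(\Theta(\gamma))=h(A_0)+\gamma$.
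\end{lm}
\begin{proof}
The derivative of $A\mapsto h(A)$ at $A_0$ sends $\ell\otimes u$ to $d\,\ell\cdot h(A_0^{d-1},u)$, so it is surjective. Restrict to a subbundle on which it is bijective, and apply the inverse function theorem along the zero section.
\end{proof}

Let $\nabla$ be a derivation of the algebra of sections of $\bigoplus_eS^eT^*$ that raises degrees by one. The main example is the symmetrised covariant derivative on a tangent bundle, for which $\nabla f=\dd f$. For a section $A$ of $T^*\otimes V$ and a $V$-valued function $u$, the Leibniz rule gives
\begin{equation}\label{eq:lin}
\frac{\partial}{\partial t}\Big|_{t=0}h(A+t\nabla u)=d\,\nabla\bigl(h(A^{d-1},u)\bigr)-d(d-1)\,h(A^{d-2},\nabla A,u).
\end{equation}

\begin{de}
The section $A$ is \emph{free} at a point if the linear map
\[
V\to S^{d-1}T^*\oplus S^dT^*,\qquad u\mapsto\bigl(h(A^{d-1},u),\ h(A^{d-2},\nabla A,u)\bigr)
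\]
is surjective there. A map $f$ is free if $\dd f$ is.
\end{de}

Changing the connection adds a linear function of the first component to the second, so freeness of $f$ does not depend on the connection. If $A$ is free, we can make \eqref{eq:lin} equal to any given $\gamma$ by taking for $u$ the shortest preimage of $(0,-\gamma/(d(d-1)))$. This is Nash's device \cite{N56}, and it is also valid for $d=2$.

The following lemma will supply free jets. When checking its hypothesis, we use that restriction to a subspace of codimension $c$ lowers the rank of a bilinear form by at most $2c$.

\begin{lm}\label{lm:gen}
Let $T$ and $E$ be vector bundles on a manifold $X$, with $T$ of rank $k$, and let $H\colon E\times E\to S^{d-2}T^*$ be symmetric and bilinear. Let $\cK\subseteq X$ be covered by finitely many smooth images of manifolds of dimension at most $D$, and let $j\geq0$. Suppose that, over $\cK$, the form $\tau\circ H$ has rank at least $s_{d-2+j}(k)+D$ for every nonzero $\tau\in S^{d-2}T$. Then there is a section $B$ of $S^jT^*\otimes E$ such that $H(B,\cdot)\colon E\to S^{d-2+j}T^*$ is surjective near $\cK$.
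\end{lm}
\begin{proof}
Let $\mathcal B$ be a finite-dimensional space of sections spanning every fibre, and put $r:=s_{d-2+j}(k)+D$. Fix $x\in\cK$ and a nonzero $\sigma\in S^{d-2+j}T_x$. There is a $\beta\in S^jT_x^*$ such that $\tau:=\sigma(\beta\,\cdot)$ is nonzero. Taking $B(x)\in\beta\otimes E_x$, we see that the linear map
\[
\mathcal B\to E_x^*,\qquad B\mapsto\sigma\circ H(B(x),\cdot)
\]
has rank at least $r$. The pairs $(x,[\sigma])$ depend on at most $r-1$ parameters. Hence the triples $(x,[\sigma],B)$ with $B$ in the kernel are covered by countably many manifolds of dimension less than $\dim\mathcal B$. Almost every $B$ occurs in no such triple, and surjectivity is an open condition.
\end{proof}

\subsection{The theorems of Nash--Moser and Gromov}

Let $\cD$ be a nonlinear first-order differential operator between vector bundles, and let $\cA$ be an open set of $2$-jets of sections. We call $\cD$ \emph{invertible over $\cA$} if, whenever $j^2F\in\cA$, the linearisation of $\cD$ at $F$ has a right inverse $I_F$ that is a linear bundle map depending smoothly on $j^2F$. This is a special case of infinitesimal invertibility in the sense of \cite[\S2.3.1]{PDR}.

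\begin{thm}[Nash--Moser]\label{thm:NM}
Let $\cD_p$, for $p$ near $0\in\RR^k$, be a smooth family of operators on a compact manifold, possibly with boundary. Suppose that they are invertible over $\cA$, with inverses depending smoothly on $p$. If $\cD_0F_0=0$ and $j^2F_0\in\cA$, then for small $p$ there is a smooth family $F_p$ with $\cD_pF_p=0$ and $j^2F_p\in\cA$.
\end{thm}

This is \cite[Theorem III.1.1.3]{Ha}, applied to the smooth tame map $(p,F)\mapsto(p,\cD_pF)$.

A \emph{solution} is a local section $F$ with $\cD F=0$ and $j^2F\in\cA$. A \emph{formal solution of order $k\geq2$} is a continuous field of $(k+1)$-jets whose value at each point $y$ is the jet of some $F$ with $j^2F(y)\in\cA$ and $j^k(\cD F)(y)=0$.

\begin{thm}[Gromov]\label{thm:G}
Let $E$ be a vector bundle on a manifold $X$, and let $\cD$ be an operator on sections of its pullback to $X\times\RR$ that is invertible over $\cA$. Suppose that solutions are preserved by all diffeomorphisms of the form $(x,z)\mapsto(x,\phi(x,z))$. If there are formal solutions of all orders, then there is a solution on a neighbourhood of $X\times\{0\}$.
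\end{thm}

This combines three results from \cite{PDR}. By \S2.3.2 there, the sheaf of solutions is microflexible, and for large $k$ its map to the sheaf of formal solutions of order $k$ is a local weak homotopy equivalence. By the flexibility theorem of \S2.2.3, its restriction to $X\times\{0\}$ is flexible. The homomorphism theorem of \S2.2.1 then gives the conclusion.

\begin{lm}\label{lm:newton}
In Theorem~\ref{thm:G}, a formal solution of order $2$ suffices.
\end{lm}
\begin{proof}
Suppose that $j^2F(y)\in\cA$, and that $\cD F=O(|x|^j)$ with $j\geq3$ in coordinates centred at $y$. Then $u:=-I_F(\cD F)$ is $O(|x|^j)$, so $F+u$ has the same $2$-jet at $y$ as $F$. Moreover,
\[
\cD(F+u)=O(|j^1u|^2)=O(|x|^{2j-2}),
\]
and $2j-2>j$. Each jet of $F+u$ at $y$ depends continuously on a finite jet of $F$. So we may lift the given formal solution to a continuous field of jets of high order, and repeat this step as often as needed.
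\end{proof}

\section{Proof of Main Theorem I}\label{sec:I}

Let $h$ and $R$ be as in Theorem~\ref{thm:I}. We will use that
\begin{equation}\label{eq:ineq}
3s_{d-1}(n+1)\leq R,\qquad s_{d-2}(2n+1)+n\leq R,\qquad s_d(3n+1)\leq(n+1)R.
\end{equation}
The first two inequalities follow by counting monomials of degree $d-1$ in one variable and three further groups of $n$ variables. The third follows from $s_d(3n+1)=\frac{3n+d}{d}R$.

\subsection{An isotropic subspace in general position}

\begin{de}
A linear map $A\colon T\to V$ is \emph{good} if it is regular and $\tau\circ H_A$ has corank less than $2R-n$ for every nonzero $\tau\in S^{d-2}T$.
\end{de}

Goodness is an open condition. It is preserved by nonzero scaling and by restriction to subspaces of $T$.

\begin{prop}\label{prop:iso}
There is a good map $A_*\colon\RR^{2n+1}\to V$ with $h(A_*)=0$.
\end{prop}

The proof rests on two dimension estimates over $\CC$.

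\begin{lm}\label{lm:hess}
The set of $a\in\CC^q$ where the Hessian of $h$ has corank at least $c$ has dimension at most $q-c$.
\end{lm}
\begin{proof}
The gradient of $h$ is a homogeneous map that vanishes only at $0$, so it is a finite morphism. Its restriction to an irreducible variety $\Gamma$ is therefore an immersion at a general point of $\Gamma$. At that point the Hessian has rank at least $\dim\Gamma$.
\end{proof}

\begin{lm}\label{lm:avoid}
Let $U$ be a complex vector space, let $Y\subseteq U^k$ be an irreducible closed $\GL_k$-stable subvariety, and let $Y'$ be the closure of its projection to $U^{k-1}$. Let $e\geq1$, let $C\subseteq S^eU$ be a Zariski-closed cone containing $0$, and put $\Gamma:=\{a\in U\mid a^e\in C\}$. Assume that
\[
\dim\Gamma+s_e(k)\leq\dim Y-\dim Y'.
\]
Then a general $(a_1,\ldots,a_k)\in Y$ satisfies $\tau(a_1,\ldots,a_k)\notin C$ for every nonzero form $\tau$ of degree $e$ in $k$ variables.
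\end{lm}
\begin{proof}
Let $Y_\tau\subseteq Y$ be the locus where $\tau(a_1,\ldots,a_k)\in C$. To bound its dimension, we may act with $\GL_k$ and assume that
\[
\tau(a_1,\ldots,a_k)=a_k^e+\text{terms of lower degree in }a_k.
\]
Fix $a_1,\ldots,a_{k-1}$, and consider the variety of those $a_k\in U$ for which this element lies in $C$. Since $C$ is a closed cone, the points at infinity of this variety lie in the projectivisation of $\Gamma$. So its dimension is at most $\dim\Gamma$, and
\[
\dim Y_\tau\leq\dim Y'+\dim\Gamma\leq\dim Y-s_e(k).
\]
As $[\tau]$ ranges over a projective space of dimension $s_e(k)-1$, the union of the $Y_\tau$ is a proper closed subset of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Put $m:=3n+1$ and $k:=2n+1$. Identify linear maps $\RR^m\to V$ with points of $V^m$, and let $Z\subseteq V^m$ be the real cone defined by the $s_d(m)$ equations $h(A)=0$. We claim that $Z$ has codimension at most $s_d(m)$.

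If $d$ is odd, then by the Borsuk--Ulam theorem every linear subspace of $V^m$ of dimension $s_d(m)+1$ contains a nonzero point of $Z$. This would fail for a general subspace if the codimension were larger. If $d$ is even, let $L$ be an $R$-dimensional real subspace on which $h$ vanishes. Apply Lemma~\ref{lm:avoid} with $U=L\otimes\CC$, $Y=U^m$, $e=d-1$ and $C=\{\omega\mid h(\omega,\cdot)=0\text{ on }\CC^q\}$. Here $\Gamma=\{0\}$, so a general $A\in L^m\subseteq Z$ is regular. At such an $A$ the map $A\mapsto h(A)$ is a submersion, and the claim follows.

Let $Y$ be a component of maximal dimension of the Zariski closure of $Z$ in $(\CC^q)^m$. It is $\GL_m(\CC)$-stable, and $Z\cap Y$ is Zariski dense in it. Let $Y_j$ be the closure of its projection to the first $j$ vectors, and put $t_j:=\dim Y_j-\dim Y_{j-1}\leq q$. In the function field of $Y$, the number $t_j$ is the transcendence degree of $a_j$ over $a_1,\ldots,a_{j-1}$. By symmetry it is also that of $a_{j+1}$ over $a_1,\ldots,a_{j-1}$, so $t_j\geq t_{j+1}$. Therefore
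\[
(n+1)(q-t_k)\leq\sum_{j=k}^m(q-t_j)\leq s_d(m),
\]
and \eqref{eq:ineq} gives $t_k\geq q-R$.

We now apply Lemma~\ref{lm:avoid} twice to $Y_k$. First take $e=d-1$ and $C=\{\omega\mid h(\omega,\cdot)=0\}$. Since $s_{d-1}(k)\leq R\leq t_k$, a general point of $Y_k$ is regular. Then take $e=d-2$, and let $C$ consist of the $\omega$ for which $h(\omega,\cdot,\cdot)$ has corank at least $2R-n$. By Lemma~\ref{lm:hess} and \eqref{eq:ineq},
\[
\dim\Gamma+s_{d-2}(k)\leq q-2R+n+s_{d-2}(k)\leq t_k.
\]
Hence the projection of a general point of $Z\cap Y$ is good.
\end{proof}

\subsection{A formal solution}

For polynomials in $(x,v)\in T\times T$, put $\partial_v:=\sum_iv_i\,\partial/\partial x_i$. The next lemma fails for $d=j=2$, where the cokernel is the space of curvature tensors.

\begin{lm}\label{lm:sl2}
For $j\leq d-1$, the operator $\partial_v$ maps the polynomials of bidegree $(j+1,d-1)$ onto those of bidegree $(j,d)$.
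\end{lm}
\begin{proof}
It is the raising operator for an action of $\mathfrak{sl}_2$ in which bidegree $(a,b)$ has weight $b-a$. In a finite-dimensional representation, raising from weight $\mu$ to weight $\mu+2$ is surjective if $\mu\geq-1$. Here $\mu=d-2-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Let $\pi\colon M\times\RR\to M$ be the projection, and put $T:=T(M\times\RR)$ and $G:=\pi^*g$. Let $\cD F:=F^*h-G$, and let $\cA$ consist of the free $2$-jets with $|F-f_0\circ\pi|<\eps\circ\pi$. By \eqref{eq:lin}, the operator $\cD$ is invertible over $\cA$. Solutions are preserved by diffeomorphisms that commute with $\pi$, and a solution near $M\times\{0\}$ restricts to the required immersion. By Theorem~\ref{thm:G} and Lemma~\ref{lm:newton}, it suffices to construct a formal solution of order $2$.

We start with the $1$-jet. An immersion $M\to\RR^{2n}$ embeds $T$ in the trivial bundle with fibre $\RR^{2n+1}$. Composing with $A_*$ gives a good section $A_0$ of $T^*\otimes V$ with $h(A_0)=0$. Let $\Theta$ be as in Lemma~\ref{lm:subm}. For a sufficiently small positive function $t$, the section $A:=t^{-1}\Theta(t^dG)$ is good and satisfies $h(A)=G$.

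The subbundle $N_A$ has codimension $s_{d-1}(n+1)$. So for $\tau\neq0$, the rank of $\tau\circ H_A$ on $N_A$ is at least
\[
q-(2R-n-1)-2s_{d-1}(n+1)\geq s_d(n)+s_{d-1}(n+1)+n+1=s_d(n+1)+n+1.
\]
Lemma~\ref{lm:gen} gives a section $B$ of $S^2T^*\otimes N_A$ such that $H_A(B,\cdot)\colon N_A\to S^dT^*$ is everywhere surjective.

Use an exponential map to identify a neighbourhood of each $y\in M\times\RR$ with a neighbourhood of $0$ in $T_y$. We look for a jet
\[
F(x)=f_0(\pi(y))+A(x)+F_2(x)+F_3(x),
\]
with $F_j$ homogeneous of degree $j$, such that $h(\partial_vF)=G+O(|x|^3)$. The terms of degree $0$ in $x$ already agree. For $j=1,2$, the part of $h(\partial_vF)$ of degree $j$ in $x$ is
\[
d\,\partial_v\,h\bigl(A(v)^{d-1},F_{j+1}(x)\bigr)+\text{terms involving only lower derivatives of }F.
\]
By regularity and Lemma~\ref{lm:sl2}, the first summand is a surjective linear function of $F_{j+1}$. So we can solve for $F_2$ and then for $F_3$, smoothly in $y$.

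Before solving for $F_3$, replace $F_2$ by $F_2+\lambda B$ for a positive function $\lambda$ of $y$. This does not affect the equation for $j=1$, because $B$ has values in $N_A$. If $\lambda$ is large enough, then $H_A(F_2,\cdot)$ is surjective on $N_A$, and so $F$ is free at $0$.
\end{proof}

\section{Proof of Main Theorem II}\label{sec:II}

In this section $d\geq4$ is even and $M$ is closed. We put $m:=2n$, embed $M$ in $\RR^m$, and write $s_e:=s_e(n)$ and $\TT:=(\RR/2\pi\ZZ)^m$. We first approximate a positive form uniformly, while keeping the differentials near a fixed compact set of dimension $3n$. Over a neighbourhood of that set we then construct periodic oscillations that correct any small error.

\subsection{Sums of powers of covector fields}

We begin with a version of Carath\'eodory's theorem with parameters.

\begin{lm}\label{lm:cara}
Every positive $d$-form on $M$ is a uniform limit of sums of $s_d+n+2$ $d$-th powers of continuous covector fields.
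\end{lm}
\begin{proof}
Locally, a positive form is a combination of fixed $d$-th powers with continuous positive coefficients. By a partition of unity, it equals $a_1^d+\cdots+a_p^d$ for some continuous fields $a_i$. It suffices to show that if $p\geq s_d+n+3$, then such a sum can be approximated by sums of $p-1$ powers.

Let $\Pi:=\{c\in\RR^{p-1}\mid\sum_ic_i=0\}$, so that $\dim\Pi\geq s_d+n+1$. By transversality, the bundle map $\Pi\to S^dT^*M$, $c\mapsto\sum_{i<p}c_ia_i^d$, can be approximated by a surjective one. The kernel of the latter has rank greater than $n$, so it has a nowhere vanishing section $c$. Normalise $c$ so that $\max_ic_i=1$ everywhere. Then $|c_i|\leq p$, and so $\sum_{i<p}c_ia_i^d$ is as small as we like.

For small $\delta>0$, let $(\chi_i)_{i<p}$ be a partition of unity subordinate to the sets $\{c_i>1-\delta\}$, and put
\[
a_i':=\max(0,1-\delta-c_i)^{1/d}a_i+\chi_i^{1/d}a_p.
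\]
At each point, at most one of the two summands is nonzero. Hence $\sum_{i<p}(a_i')^d$ is close to $\sum_{i\leq p}a_i^d$.
\end{proof}

Put $K_0:=s_d+9s_{d-1}+6n$ and $K:=K_0+s_{d-1}(m)$.

\begin{lm}\label{lm:fields}
Every positive form $g'$ equals $a_1^d+\cdots+a_K^d$ for smooth covector fields $a_i$ with the following properties.
\begin{enumerate}
\item For $e\in\{d-2,d-1\}$ and $x\in M$, no nonzero form of degree $e$ on $T_x^*M$ vanishes at $s_e+n$ of the covectors $a_1(x),\ldots,a_{K_0}(x)$.
\item Every $d$-form sufficiently $C^0$-close to $g'$ is the sum of the $d$-th powers of $K$ fields that are as $C^0$-close to the $a_i$ as we like.
\end{enumerate}
\end{lm}
\begin{proof}
Choose $s_{d-1}(m)$ linear forms on $\RR^m$ whose $(d-1)$-st powers form a basis. Their differentials on $M$ form a section $A_0$ that is regular for the diagonal form $h$. Scale them down so that $g'-h(A_0)$ is positive.

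By Lemma~\ref{lm:cara}, we can approximate $g'-h(A_0)$ by $a_1^d+\cdots+a_{K_0}^d$ with smooth $a_i$. The tuples of $s_e+n$ covectors at which some nonzero form of degree $e$ vanishes have codimension at least $n+1$. So (1) holds after a small perturbation. Lemma~\ref{lm:subm}, applied to $A_0$, absorbs the remaining error and also gives (2).
\end{proof}

\subsection{From covector fields to differentials}

Nash's twist \cite{N54} uses two functions for each power. We use a single sawtooth function, and keep the twist for the corners of the teeth, few of which meet at any point.

\begin{lm}\label{lm:saw}
Let $a_1,\ldots,a_K$ be continuous covector fields and let $\delta>0$. There are smooth functions $\psi_1,\ldots,\psi_K$ and $\psi_1',\ldots,\psi'_{4n(n+1)}$, and functions $\sigma_i\colon M\to[-1,1]$, such that at each point at most $2n$ of the $\sigma_i$ differ from $\pm1$, and
\[
|\dd\psi_i-\sigma_ia_i|<\delta,\qquad\Bigl|\sum_i\dd\psi_i^d+\sum_j(\dd\psi_j')^d-\sum_ia_i^d\Bigr|<\delta.
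\]
\end{lm}
\begin{proof}
We use the following observation twice. Let finitely many smooth functions $\phi_i$ be given near compact sets $C_i\subseteq M$. For almost all constants $t_i$, no point lies in more than $n$ of the sets $C_i\cap\{\phi_i+t_i\in\ZZ\}$, because a smooth image of an $n$-manifold in $\RR^{n+1}$ is null. By compactness, this remains true when $\ZZ$ is replaced by a thin closed neighbourhood of $\ZZ$.

For each $i$, take a generic translate of a fine cubical grid in $\RR^m$. Choose smooth functions $\chi_i\colon M\to[0,1]$, vanishing near the walls of the $i$-th grid, such that no point lies in more than $n$ of the sets $\supp(1-\chi_i)$. Off these walls, let $\phi_i$ be a function that is linear on each cube and has $\dd\phi_i$ close to $a_i$. Put
\[
\psi_i:=\eps\chi_i\,p(\phi_i/\eps+t_i),\qquad\sigma_i:=\chi_i\,p'(\phi_i/\eps+t_i),
\]
where $p$ is smooth of period $2$, with $|p|,|p'|\leq1$ and with $p'=\pm1$ outside a thin neighbourhood of $\ZZ$. Then $\dd\psi_i=\sigma_i\dd\phi_i+O(\eps)$, uniformly in $p$ and the $t_i$. Choose first $\eps$, then the $t_i$, and then $p$. This makes $\dd\psi_i-\sigma_ia_i$ as small as we like, while no point lies in more than $2n$ of the sets $\supp(1-\sigma_i^d)$.

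It remains to approximate $\sum_i(1-\sigma_i^d)a_i^d$. Cover $M$ by finitely many small open sets $U$ that fall into $n+1$ families of pairwise disjoint sets. We may assume that each $U$ meets at most $2n$ of the sets $\supp(1-\sigma_i^d)$, and that each $a_i$ is nearly exact on $U$. By a partition of unity, our form is close to a sum of terms $r^d\dd\phi^d$, at most $2n$ for each $U$, with $r$ smooth and compactly supported in $U$.

Let $p_1,p_2$ be primitives of $\cos/(\cos^d+\sin^d)^{1/d}$ and $\sin/(\cos^d+\sin^d)^{1/d}$. They are periodic. The two functions $\eps'r\,p_1(\phi/\eps')$ and $\eps'r\,p_2(\phi/\eps')$ together induce $r^d\dd\phi^d+O(\eps')$. Functions belonging to different sets of one family have disjoint supports and can be added. So $4n$ functions suffice for each family.
\end{proof}

\subsection{Periodic solutions of a quadratic equation}

Let $\cU$ be a manifold of parameters, and let $T\subseteq\cU\times\RR^m$ be a subbundle of rank $n$. For sections over $\cU\times\TT$ of bundles pulled back from $\cU$, let $\nabla$ denote the derivative along $\TT$ in the direction $v\in T$.

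\begin{prop}\label{prop:model}
Let $\cK\subseteq\cU$ be compact and covered by finitely many smooth images of manifolds of dimension at most $3n$. Let $E$ be a vector bundle on $\cU$ with a symmetric bilinear map $H\colon E\times E\to S^{d-2}T^*$. Assume that
\begin{enumerate}
\item $E$ has a section $\nu$ with $H(\nu,\nu)=0$ and $H(\nu,\cdot)$ surjective; and
\item over $\cK$, the form $\tau\circ H$ has rank at least $s_d+6s_{d-1}+3n$ for all $\tau\neq0$.
\end{enumerate}
Then, after shrinking $\cU$ around $\cK$, there are sections $P$ of $E$ and $w$ of $S^{d-1}T^*$ over $\cU\times\TT$ such that
\[
H(\nabla P,\nabla P)+\nabla w=0
\]
and $H(\nabla^2P,\cdot)\colon E\to S^dT^*$ is everywhere surjective.
\end{prop}
\begin{proof}
We work on $\cU\times\TT\times\RR$, with last coordinate $z$. Write $\xi=(v,\zeta)\in T\oplus\RR$, let $\partial:=\nabla+\zeta\partial_z$ be the derivative in the direction $\xi$, and put
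\[
\cD(P,w):=H(\partial P,\partial P)+\partial w.
\]
This operator has values in $\mathcal G:=S^dT^*\oplus\zeta S^{d-1}T^*\oplus\zeta^2S^{d-2}T^*$. Let $\cA$ be the set of $2$-jets for which
\begin{equation}\label{eq:A}
E\to S^{d-2}T^*\oplus\mathcal G,\qquad u\mapsto\bigl(H(\partial_zP,u),\ H(\partial^2P,u)\bigr)
\end{equation}
is surjective. The linearisation of $\cD$ sends $(u,\omega)$ to
\[
\partial\bigl(2H(\partial P,u)+\omega\bigr)-2H(\partial^2P,u).
\]
The first term vanishes if $H(\partial_zP,u)=0$ and $\omega=-2H(\nabla P,u)$. Hence $\cD$ is invertible over $\cA$.

A diffeomorphism that changes only $z$ preserves $T\oplus\RR$ and the component $v$ of $\xi$, so it preserves the equation $\cD=0$. It rescales $\partial_zP$. Apart from a linear substitution for $\zeta$, it changes $\partial^2P$ only by a quadratic form times $\partial_zP$. So it also preserves $\cA$. A solution near $z=0$ restricts to the required $P$ and $w$. By Theorem~\ref{thm:G} and Lemma~\ref{lm:newton}, we need only a formal solution of order $2$.

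Let $E_0:=\ker H(\nu,\cdot)$. For $j=0,1,2$ in turn, shrinking $\cU$ each time, choose a section $B_j$ of $S^jT^*\otimes E_j$ such that $H(B_j,\cdot)\colon E_j\to S^{d-2+j}T^*$ is surjective, and let $E_{j+1}$ be its kernel. Lemma~\ref{lm:gen} allows this, because $E_0,E_1,E_2$ have codimension at most $3s_{d-1}$ in $E$. Since $H(B_0,\cdot)$ is surjective on $E_0$, there is a section $B_2'$ of $S^2T^*\otimes E_0$ with
\begin{equation}\label{eq:gauss}
H(B_0,B_2'(x))=H(B_1(x),B_1(x))\quad\text{for all }x\in T.
\end{equation}
Adding a large multiple of $B_2$ to $B_2'$ preserves \eqref{eq:gauss} and makes $H(B_2',\cdot)$ surjective on $E_2$. Let $B$ be the symmetric bilinear map from $T\oplus\RR$ to $E_0$ with
\[
B(\xi,\xi)=B_2'(v)+2\zeta B_1(v)+\zeta^2B_0.
\]

For $y=(x,z)\in T\oplus\RR$, consider
\[
P(y)=z\nu+\tfrac12B(y,y)+P_3(y),\qquad w(y)=w_3(y),
\]
with $P_3$ and $w_3$ cubic in $y$. By the choice of the $B_j$, the map \eqref{eq:A} is surjective at $y=0$. Since $\nu$ is orthogonal to itself and to the values of $B$, we have
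\[
\cD(P,w)=\Xi+\partial\bigl(2\zeta H(\nu,P_3)+w_3\bigr)+O(|y|^3),\qquad\Xi:=H(B(\xi,y),B(\xi,y)).
\]
By (1), the expression $2\zeta H(\nu,P_3)+w_3$ ranges over the space $\cP$ of all polynomials of bidegree $(3,d-1)$ in $(y,\xi)$ that have degree at most $1$ in $\zeta$. So we must show that $\Xi\in\partial\cP$. We have
\[
3\Xi=\partial H(B(y,y),B(\xi,y))+\Omega,\qquad\Omega:=\Xi-H(B(y,y),B(\xi,\xi)),
\]
and the first term lies in $\partial\cP$. As in the Gauss equation, $\Omega$ is a quadratic form, with coefficients in $S^{d-2}T^*$, in the bivector
\[
\xi\wedge y=v\wedge x+\partial_z\wedge(\zeta x-zv).
\]
By \eqref{eq:gauss}, this quadratic form vanishes on $\partial_z\wedge T$. Hence $\Omega$ is a sum of terms $v_i\,p(v)\mu\mu'$, where $p$ has degree $d-3$, $\mu$ is a coordinate of $v\wedge x$, and $\mu'$ is a coordinate of $\xi\wedge y$. As $\partial\mu=\partial\mu'=0$, such a term equals $\partial(x_i\,p(v)\mu\mu')\in\partial\cP$.

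We can therefore choose $P_3$ and $w_3$, smoothly over $\cU$, with $\cD(P,w)=O(|y|^3)$. Compose with the orthogonal projection $\RR^m\to T$, and translate to each point of $\TT\times\RR$. This gives a formal solution of order $2$.
\end{proof}

\subsection{The exact solution}

A definite form has no vector $\nu$ as in Proposition~\ref{prop:model}. We therefore adjoin one negative direction, and remove it afterwards with the help of Nash's theorem in degree $2$.

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Let $g$ be positive.

\emph{Step 1: auxiliary functions.} Choose linear forms $c_1,\ldots,c_L$ on $\RR^m$, with $L=s_{d-3}(m)$, whose $(d-3)$-rd powers form a basis. Put $g_1:=\sum_\alpha c_\alpha^{d-2}$. A nonnegative form of degree $d-2$ that vanishes at all $c_\alpha$ has vanishing partial derivatives there, and so it is zero. By duality, $g_1$ lies in the interior of the cone spanned by the $(d-2)$-nd powers. Subtract small multiples of a basis of powers and apply Carath\'eodory's theorem. This gives
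\[
g_1=\sum_{j=1}^Jb_j^{d-2},\qquad J\leq2s_{d-2}(m),
\]
where the $b_j^{d-2}$ span all forms of degree $d-2$.

Put $r:=m(m+1)$. As \emph{auxiliary functions} on $M$ we take two copies of each $\rho b_j$ and $2r$ copies of each $\rho c_\alpha$. Let $g_{\mathrm{aux}}$ be the sum of the $d$-th powers of their differentials. Fix $\rho>0$ so small that $g':=g-g_{\mathrm{aux}}$ is positive. From now on, $h$ is the diagonal form on $V:=\RR^{K+2J+2rL}$.

\emph{Step 2: parameters.} Write $g'=\sum_ia_i^d$ as in Lemma~\ref{lm:fields}. Let $\cK\subseteq(T^*M)^{\oplus K}$ consist of the tuples $(\sigma_ia_i(x))_i$, where $x\in M$ and where $\sigma\in[-1,1]^K$ has at most $2n$ coordinates other than $\pm1$. This set is a finite union of smooth images of $M\times[-1,1]^{2n}$. Let $\cU$ be a small neighbourhood of $\cK$. To a point $(\ell_1,\ldots,\ell_K)\in\cU$ over $x$ we attach the space $T:=T_xM$, and the map $A\colon T\to V$ whose components are the $\ell_i$ and the differentials of the auxiliary functions.

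Over $\cK$, a nonzero form of degree $e\in\{d-2,d-1\}$ is nonzero at more than $K_0-3n-s_e$ of the $\ell_i$. The case $e=d-1$ shows that the $\ell_i^{d-1}$ span $S^{d-1}T^*$. So $A$ is regular, and
\[
N':=\Bigl\{u\in\RR^K\ \Big|\ \sum_iu_i\ell_i^{d-1}=0\Bigr\}
\]
is a subbundle of $N_A$. Since $H_A(u,u)=\sum_iu_i^2\ell_i^{d-2}$ on $\RR^K$, the case $e=d-2$ shows that for $\tau\neq0$ the rank of $\tau\circ H_A$ on $N'$ is at least
\[
K_0-3n-s_{d-2}-2s_{d-1}\geq s_d+6s_{d-1}+3n.
\]

\emph{Step 3: a solution to second order.} On $E:=N'\oplus\RR^J\oplus\RR$, let $H$ be the bilinear map with quadratic form
\[
(u,y,t)\mapsto H_A(u,u)+\sum_jy_j^2b_j^{d-2}-t^2g_1.
\]
Proposition~\ref{prop:model} applies with $\nu=(0,(1,\ldots,1),1)$. It gives sections $(P',y,t)$ and $w$ over $\cU\times\TT$. Shrink $\cU$ to a compact neighbourhood of $\cK$ with smooth boundary.

Let $\phi_0\colon\TT\to\RR^r$ have components $\cos(\theta_a+\theta_b)$ and $\sin(\theta_a+\theta_b)$ for $a\leq b$. Then $\nabla\phi_0$ is free for the Euclidean quadratic form, and $|\nabla\phi_0|^2$ is a metric $g_2$ on $M$ that does not depend on $\theta$. By Theorem~\ref{thm:NM}, the equation $|\nabla\phi|^2+p(\nabla t)^2=g_2$ has a free solution on $\cU\times\TT$ for some $p>0$. After rescaling $\phi$, we have
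\[
|\nabla\phi|^2=p^{-1}g_2-(\nabla t)^2,
\]
and $u\mapsto\langle\nabla^2\phi,u\rangle$ maps $\RR^r$ onto $S^2T^*$.

For a pair of equal auxiliary functions $\rho c$, the vector with entries $(1,-1)$ in their two positions lies in $N_A$, and the value of $H_A$ on it is $2\rho^{d-2}c^{d-2}$. Using these vectors, we embed $N'\oplus\RR^J\oplus\RR^r$ in $N_A$ in such a way that $H_A$ restricts to
\[
(u,y,u')\mapsto H_A(u,u)+\sum_jy_j^2b_j^{d-2}+|u'|^2g_1.
\]
The section $P_0:=(P',y,\phi)$ of $N_A$ then satisfies
\begin{equation}\label{eq:second}
H_A(\nabla P_0,\nabla P_0)+\nabla w=p^{-1}g_1g_2.
\end{equation}
Moreover, $H_A(\nabla^2P_0,\cdot)\colon N_A\to S^dT^*$ is surjective. Indeed, the summand $\RR^r$ contributes $g_1\cdot S^2T^*$ to the image, and this contains the contribution of the discarded summand $\RR$.

\emph{Step 4: exact periodic solutions.} For sections $P$ of $N_A$ and $Q$ of $V$ over $\cU\times\TT$, put
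\[
\tilde A:=A+\eta\nabla P+\eta^2\nabla Q,\qquad\cD_\eta(P,Q):=\eta^{-2}\bigl(h(\tilde A)-h(A)\bigr).
\]
Since $\nabla A=0$ and $\nabla P$ has values in $N_A$, this operator is polynomial in $\eta$, and
\[
\cD_0(P,Q)=\tbinom d2H_A(\nabla P,\nabla P)+d\,\nabla h(A^{d-1},Q).
\]
By regularity, there is a $Q_0$ with $d\,h(A^{d-1},Q_0)=\binom d2w$. By \eqref{eq:second}, the value $\cD_0(P_0,Q_0)$ is then the $d$-form $\gamma:=\binom d2p^{-1}g_1g_2$ on $M$.

By \eqref{eq:lin}, the linearisation of $\cD_\eta$ sends $(u,u')\in N_A\oplus V$ to $d\,\nabla\alpha-d(d-1)\beta$, where
\[
\alpha=\eta^{-2}h(\tilde A^{d-1},\eta u+\eta^2u'),\qquad\beta=\eta^{-2}h(\tilde A^{d-2},\nabla\tilde A,\eta u+\eta^2u').
\]
Both expressions are polynomial in $\eta$. At $\eta=0$ they are
\[
\alpha=(d-1)H_A(\nabla P,u)+h(A^{d-1},u'),\qquad\beta=H_A(\nabla^2P,u).
\]
So $(u,u')\mapsto(\alpha,\beta)$ is surjective for small $\eta$ and for $2$-jets near those of $(P_0,Q_0)$. Hence $\cD_\eta$ is invertible there.

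Apply Theorem~\ref{thm:NM} to $\cD_\eta-\gamma-\kappa|_T$, with parameters $\eta$ and $\kappa\in S^d(\RR^m)^*$. We obtain an $\eta_0>0$ and, for $0<\eta<\eta_0$ and $|\kappa|<\eta_0$, a smooth family of maps $F_{\eta,\kappa}=\eta P+\eta^2Q\colon\cU\times\TT\to V$ such that $A+\nabla F_{\eta,\kappa}$ is free and
\begin{equation}\label{eq:exact}
h(A+\nabla F_{\eta,\kappa})=h(A)+\eta^2(\gamma+\kappa|_T).
\end{equation}

\emph{Step 5: back to $M$.} Fix a small $\eta>0$. By Lemma~\ref{lm:fields}(2), the form $g'-\eta^2\gamma$ is the sum of the $d$-th powers of $K$ fields, and these are so close to the $a_i$ that the corresponding set $\cK$ still lies in the interior of $\cU$. Apply Lemma~\ref{lm:saw} to these fields. Let $\psi\colon M\to V$ consist of the $\psi_i$ and the auxiliary functions, and put $g'':=g-\sum_j(\dd\psi_j')^d$.

If $\delta$ is small enough, then $a(x):=(\dd\psi_i(x))_{i\leq K}$ lies in the interior of $\cU$ for every $x$, and
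\[
g''=h(\dd\psi)+\eta^2\bigl(\gamma+\kappa(x)|_{T_xM}\bigr)
\]
for a smooth map $\kappa\colon M\to S^d(\RR^m)^*$ with $|\kappa|<\eta_0$. Define $\Phi_0(x,\theta):=F_{\eta,\kappa(x)}(a(x),\theta)$. By \eqref{eq:exact}, the section $\dd\psi+\nabla\Phi_0$ over $M\times\TT$ is free and satisfies $h(\dd\psi+\nabla\Phi_0)=g''$.

Let $\nabla^M$ be a symmetrised covariant derivative on $M$, and consider the derivation $\nabla_\eps:=\nabla+\eps\nabla^M$. Freeness persists for small $\eps$. So \eqref{eq:lin} and Theorem~\ref{thm:NM} give an $\eps>0$ and a map $\Phi_\eps\colon M\times\TT\to V$ with $h(\dd\psi+\nabla_\eps\Phi_\eps)=g''$. Put
\[
f(x):=\psi(x)+\eps\,\Phi_\eps(x,x/\eps),\qquad x\in M\subseteq\RR^m.
\]
Then $\dd f$ is the value of $\dd\psi+\nabla_\eps\Phi_\eps$ at $(x,x/\eps)$, and hence $f^*h=g''$. The components of $f$ and the functions $\psi_j'$ together induce $g$. There are $K+2J+2rL+4n(n+1)$ of them, which is at most the number in the theorem.
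\end{proof}

\section{Further examples}\label{sec:ex}

\subsection{Diagonal and singular forms}

\begin{ex}
By Theorem~\ref{thm:I}, every cubic form on an $n$-manifold, compact or not, is a sum of
\[
\tfrac16n(n+1)(n+2)+\tfrac32(3n+1)(3n+2)
\]
cubes of differentials. In general, the first summand alone is a lower bound.
\end{ex}

\begin{ex}
Let $d$ be even. A form $\pm y_1^d\pm\cdots\pm y_q^d$ with at least $R$ signs of each kind vanishes on a subspace of dimension $R$. So it is $n$-universal once $q\geq s_d(n)+3R$. In particular, a fraction $O_d(1/n)$ of negative signs is enough.
\end{ex}

\begin{ex}
Let $d$ be odd, and suppose that the complex zero set of the gradient of $h$ has codimension $c$. By Bertini's theorem, $h$ is nonsingular on a general real subspace of dimension $c$. So $h$ is $n$-universal whenever $c\geq s_d(n)+3R$. The strength of $h$ over $\CC$ is the least number of reducible forms with sum $h$, and it is $O_d(c)$ by \cite{KLP}. Hence there is a constant $C_d$ such that strength at least $C_dn^d$ implies $n$-universality.
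\end{ex}

\subsection{The error term}

Free maps exist only for $q\geq s_d(n)+s_{d-1}(n)$. So the order $n^{d-1}$ of our error terms is the best possible for any construction that produces free maps.

\begin{que}
Do Theorems~\ref{thm:I} and~\ref{thm:II} hold with $q=s_d(n)+O_d(n)$?
\end{que}

\end{document}
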